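\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oW}{\overline W}
\title{\bf The Star-Triangle Relation for a Compact Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all positive crossing-symmetric solutions of the star-triangle relation whose spin runs over a compact connected curve and whose weights are analytic apart from a pole at coinciding spins. No ansatz is made for the weights. On an interval the only solution is the master solution of Bazhanov and Sergeev. On a circle the solutions are a case of the rarefied elliptic beta integral, a new two-parameter elliptic family, and a new isolated rational solution whose crossing parameter is fixed by the golden ratio. The new solutions give unitary R-operators.
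\end{abstract}

{\small\tableofcontents}

\section{Introduction}

We classify the solutions of the star-triangle relation
\begin{equation}\label{str}
\int_X\prod_{j=1}^3W_{\eta-u_j}(x_j,z)\,d\mu(z)=\mathcal R\;W_{u_1}(x_2,x_3)\,W_{u_2}(x_3,x_1)\,W_{u_3}(x_1,x_2)
\end{equation}
with positive weights and spins on a compact connected curve $X$. Here $u_j>0$, $u_1+u_2+u_3=\eta$, and $\mathcal R$ does not depend on the spins.

Chicherin and Derkachov \cite{CD} wrote the R-operator of the modular double as a product of four elementary operators, following the elliptic construction of Derkachov and Spiridonov \cite{DS}. In both papers the Yang-Baxter equation follows from Coxeter relations, which are (\ref{str}) in operator form. The range of the method is therefore set by the list of solutions of (\ref{str}).

Bazhanov and Sergeev \cite{BS} read the elliptic beta integral \cite{Sp1} as a solution of (\ref{str}). They called it the master solution because it contained all the solutions with one scalar spin known at the time. Further solutions have appeared since \cite{K,Sp2,BS2,Se}. The classical Yang-Baxter equation \cite{BD} and the quad-equations \cite{ABS} have been classified, but we know of no such theorem for (\ref{str}).

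Theorem~\ref{main} gives one. On an interval the master solution is unique, so the elliptic gamma function is forced by positivity, analyticity and (\ref{str}). On a circle the list is longer, and two of its entries appear to be new.

The proof compares the singularities of the two sides of (\ref{str}). The pole at coinciding spins produces a canonical coordinate and factorizes the weight (Section~3). The next pole produces theta functions (Section~4), and the resulting cases are settled in Section~5. In Section~6 we prove the two new integral identities, and in the last Section we construct the R-operators.

Non-compact spins are not covered. In particular, the Faddeev-Volkov weight \cite{BMS} used in \cite{CD} is a limit of the first entry of our list and not a member of it.

\section{Special functions and Boltzmann weights}

\subsection{Special functions}

Put $(z;p)=\prod_{j\ge0}(1-zp^j)$ and
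$$
\theta(z;p)=(z;p)(p/z;p),\qquad
\Gamma(z;p,q)=\prod_{j,l\ge0}\frac{1-p^{j+1}q^{l+1}/z}{1-p^jq^lz}\,.
$$
These functions obey
$$
\theta(pz;p)=\theta(1/z;p)=-z^{-1}\theta(z;p),
$$
$$
\Gamma(pz;p,q)=\theta(z;q)\Gamma(z;p,q),\qquad \Gamma(z;p,q)\Gamma(pq/z;p,q)=1,
$$
\begin{equation}\label{logG}
\log\Gamma(z;p,q)=\sum_{n\ge1}\frac{z^n-(pq/z)^n}{n(1-p^n)(1-q^n)}\,,\qquad |pq|<|z|<1 .
\end{equation}
We write $F^*(z)=\overline{F(\bar z)}$. A \emph{monomial} is a function $cz^n$ with $c\ne0$.

\subsection{Boltzmann weights}

Let $X$ be a circle or a closed interval, with a real-analytic structure. We assume the following.
\begin{itemize}
\item[(A1)] $W_u(x,y)=W_u(y,x)$ is positive and real-analytic on $[0,\eta]\times X\times X$ outside the set $\{u=\eta,\ x=y\}$, and $W_0=1$.
\item[(A2)] $W$ is meromorphic near each point of this set, and $W_\eta(x,y)\to\infty$ as $y\to x$.
\item[(A3)] For no $x\in X$ does $\partial_x\partial_y\log W_u(x,y)$ vanish identically in $u,y$.
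\item[(A4)] $\mu\neq0$ is a finite positive measure with a density that is real-analytic in the interior of $X$.
\end{itemize}
Nothing is assumed about the type of the pole in (A2). Condition (A3) excludes degenerate parametrizations of the spin, such as $x\mapsto x^3$.

Two solutions are \emph{equivalent} if they differ by a change of the coordinate, a common rescaling of $u$ and $\eta$, and a gauge transformation
$$
W_u(x,y)\to e^{c(u)+u(h(x)+h(y))}\,W_u(x,y),\qquad d\mu\to\mathrm{const}\cdot e^{-2\eta h}\,d\mu .
$$

\subsection{The list of solutions}

Put $Z=e^{-2\eta}$ and $\oW_u=W_{\eta-u}$.

\begin{theorem}\label{main}
Every solution of (\ref{str}) obeying {\rm(A1)--(A4)} is equivalent to a solution
\begin{equation}\label{form}
\oW_u(x,y)=\big|f(e^{-u+i(x-y)})\,g(e^{-u+i(x+y)})\big|^2,\qquad
d\mu=\frac{dx}{2\pi\,|g(e^{2ix})|^{2}}
\end{equation}
from the following list. If $X$ is an interval, then $X=[0,\pi]$ with the analytic coordinate $\cos x$, and
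\begin{itemize}
\item[\rm I.] $f=g=\Gamma(z;p,q)$, where $pq=Z$, $|p|,|q|<1$, and $p,q$ are real or complex conjugate.
\end{itemize}
If $X$ is a circle, then $X=\mathbb R/2\pi\Z$ and one of the following holds.
\begin{itemize}
\item[\rm II.] $f=\Gamma(z;p^2,q^2)\,\Gamma(pqz;p^2,q^2)$ and $g=\Gamma(pz;p^2,q^2)\,\Gamma(qz;p^2,q^2)$, where $pq=Z$, and either $0<p,q<1$ or $q=\bar p$.
\item[\rm III.] $f=\Gamma(z^2;k^2,Z^2)\,\theta(-z;-Z)$ and $g=\Gamma(kz^2;k^2,Z^2)$, where $0\le k<1$.
\item[\rm IV.] $f=\dfrac{1-Z/z}{1-z}$ and $g=1$, where $Z=\dfrac{\sqrt5-1}{2}$.
\end{itemize}
Conversely, all these weights obey {\rm(A1)--(A4)} and (\ref{str}), with
$$
\mathcal R=c_0\prod_{j=1}^3 f(e^{-2u_j}),\qquad c_0=\lim_{z\to1}(1-z)f(z).
$$
\end{theorem}

Family I is the master solution. Family II is a case of Spiridonov's rarefied elliptic beta integral \cite{Sp2}, which extends the identity of Kels \cite{K}. At $k=0$ family III becomes the solution of Sergeev \cite{Se}, whose integral identity is due to Garoufalidis and Kashaev \cite{GK}. At $k=Z$ it meets family II. We have not found the general member of III, or the solution IV, in the literature.

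\section{The weight and its factorization}

\subsection{The pole}

Take a generic interior point $x_0$; in particular the density of $\mu$ is positive there. By (A1) and (A2) the denominator of $\oW$ at $u=0$ vanishes on the diagonal, but not identically. We apply the Weierstrass preparation theorem and the Puiseux expansion. For small $u>0$ and $x$ near $x_0$, the poles of $\oW_u(x,\cdot)$ near $x_0$ are distinct points $\zeta_j(u,x)$ of fixed orders $m_j$. Each $\zeta_j$ is holomorphic in $x$ and in a root of $u$, and $\zeta_j(0,x)=x$. (One only has to avoid the isolated points where another branch of the denominator meets the diagonal, or where a component of the discriminant or of the resultant with the numerator crosses $u=0$.)

For real $x$ no pole is real. So there are $n\ge1$ upper branches and $n$ lower ones. Since $W$ is symmetric, the inverse of an upper branch $x\mapsto\zeta_j(u,x)$ is a lower branch.

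In (\ref{str}) take $u_1=u$ and $u_2=v$ small, $x_1=x$ and $x_2=y$ near $x_0$, and any $x_3=w$. Push the contour near $x_0$ into the upper half-plane. The integral becomes a holomorphic function of $(x,y)$ plus the residues at the upper poles of $\oW_u(x,z)\oW_v(y,z)$. It is singular when an upper pole of one factor meets a lower pole of the other. This happens on the curves
$$
y=\zeta_l(v,\zeta_j(u,x)),\qquad j,l\ \text{both upper or both lower}.
$$
For generic $u,v$, different pairs $(j,l)$ of branches give different curves, as one sees by putting $v=0$. Hence the integral has $2n^2$ polar curves, of orders $m_j+m_l-1$. The right side of (\ref{str}) has $2n$ polar curves, of orders $m_j$. Therefore $n=1$, the poles are simple, and the upper branch obeys
$$
\zeta(v,\zeta(u,x))=\zeta(u+v,x).
$$
The leading term $c(x)u^\gamma$ of $\zeta-x$ is then additive in $u$, so $\gamma=1$ and $\partial_u\zeta=c(\zeta)$. The lower branch is both the inverse and the conjugate of $\zeta$. Hence $c=ib$ with $b$ real, and $b(x_0)>0$ for generic $x_0$.

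We call $\int dx/b$ the \emph{canonical coordinate}. In this coordinate the poles are $y=x\pm iu$. By (A2), near a generic point of the diagonal,
\begin{equation}\label{cauchy}
\oW_u(x,y)=\frac{U(u,x,y)}{u^2+(x-y)^2}\,,\qquad U\ \text{analytic and positive}.
\end{equation}

Next fix $u_2=v$, let $u_1=u\to0$, and put
\begin{equation}\label{H}
H_u(z)=\oW_v(x_2,z)\,W_{u+v}(x_3,z).
\end{equation}
If $\sigma$ is the density of $\mu$, the two sides of (\ref{str}) behave as $\pi u^{-1}U(0,x,x)\sigma(x)H_0(x)$ and $\mathcal R H_0(x)$. Thus
\begin{equation}\label{dens}
U(0,x,x)\,\sigma(x)=\mathrm{const}.
\end{equation}

\subsection{The canonical coordinate}

Compare the residues of the two sides of (\ref{str}) at $x=z-iu$, $y=z+iv$. The function $W_{u+v}(z,w)$ equals $W_v(z-iu,w)W_u(z+iv,w)$ up to a factor independent of $w$. So $\ell(u,z)=\partial_w\log W_u(z,w)$ obeys
$$
\ell(u+v,z)=\ell(v,z-iu)+\ell(u,z+iv),\qquad \ell(0,z)=0 .
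$$
Differentiate at $u=0$ and at $v=0$. With $a=\ell_u(0,\cdot)$ this gives $\ell_u\pm i\ell_z=a(z\pm iu)$, so $\ell$ is harmonic. In the original coordinate, with $V=b^2$,
\begin{equation}\label{ode}
\ell_{uu}+V\ell_{xx}+\tfrac12V'\ell_x=0 .
\end{equation}
By analyticity this holds for all $u<\eta$ and $w\in X$.

By (A3), near any point of $X$ we can choose $u,w$ with $\ell_x\ne0$. Then (\ref{ode}) is a regular linear equation for $V$. Hence $V$ continues analytically along $X$, and (\ref{ode}) persists for all $u,w$.

The function $V$ is unique. Indeed, the difference of two solutions, multiplied by $\ell_x^2$, is independent of $x$ for all $u,w$, while $\ell_x$ has a moving pole $x=w$ at $u=\eta$. So $V$ is single-valued and equals $b^2$ near every generic point. In particular $V\ge0$.

Between the zeros of $V$, in canonical coordinates,
\begin{equation}\label{lap}
(\partial_u^2+\partial_x^2)\,\partial_y\log W=0=(\partial_u^2+\partial_y^2)\,\partial_x\log W .
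\end{equation}
Therefore $E=\partial_x\partial_y\log W$ obeys $E_{xx}=E_{yy}$, and $E=e_-(u,x-y)+e_+(u,x+y)$.

Suppose $V$ has a multiple zero. This point is at infinite canonical distance. For $u<\eta$ we have $E\to0$ as both spins approach it, because $E$ is $b(x)b(y)$ times the mixed derivative in the original coordinate. It follows that $e_-$ is independent of $x-y$. This is impossible, since at $u=\eta$ the function $E$ is singular on the diagonal and only there.

Thus $V>0$ in the interior of $X$, and at an endpoint $V$ has at most a simple zero.

\subsection{The endpoints}

We show that $V$ vanishes at each endpoint. Suppose it does not. Then the canonical coordinate is analytic there, and we may take $X$ to be locally $x\ge0$.

Let $\phi=0$ be a component of the divisor of $\oW$ through $(u,x,y)=0$. By (A1) it contains neither the $x$-axis nor the $y$-axis, so $\phi_x\phi_y\not\equiv0$ on it. The most singular terms of (\ref{lap}) then give $\phi_u^2+\phi_x^2=\phi_u^2+\phi_y^2=0$ on the component. It is therefore one of the planes $u=\pm ix\pm iy$. Hence, for some $m\in\Z$,
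$$
\oW_u(x,y)=\frac{\widetilde U(u,x,y)}{(u^2+(x-y)^2)\,(u^2+(x+y)^2)^m}\,,
$$
with $\widetilde U$ analytic and positive. By (\ref{dens}), $\sigma(z)$ is $z^{2m}$ times a positive analytic function. Since $\mu$ is finite, $m\ge0$.

Put $x_1=0$ in (\ref{str}) and let $u_1=u\to0$. Near $z=0$ the integrand is
$$
z^{2m}(u^2+z^2)^{-m-1}\,a(u,z)\,H_u(z),
$$
where $a$ is analytic, positive and independent of $x_2,x_3$. So for some $c>0$ the integral equals
$$
\frac cu\,a(0,0)H_0(0)+\partial_z(aH_0)\big|_{u=z=0}\,\log\frac1u+O(1).
$$
The right side of (\ref{str}) is $\mathcal R\,(H_0(0)+O(u))$. Hence $\partial_z\log H_0(0)$ does not depend on $x_3$. By (\ref{H}) this contradicts (A3).

\subsection{The beta integral}

Rescale $u$ so that $X$ has canonical length $2\pi$ if it is a circle and $\pi$ if it is an interval. At an endpoint the square of the canonical distance is an analytic coordinate. So in the second case $W$ lifts to $(\mathbb R/2\pi\Z)^2$, and the lift is even in each spin.

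In both cases we expand $\log W$ in a Fourier series. Equations (\ref{lap}) and $W_0=1$ give
$$
\log W_u=c(u)+u\,(h(x)+h(y))+\sum_{n\ne0}\big(c_ne^{in(x-y)}+d_ne^{in(x+y)}\big)\sinh|n|u .
$$
Here $c_n=c_{-n}$ are real, $d_{-n}=\bar d_n$, and $d_n=c_n$ for the interval. Remove the first two terms by a gauge transformation. For $Z<|z|<1$ put $\hat z=z/\sqrt Z$ and
$$
\log f=\tfrac12\sum_{n\ge1}c_n(\hat z^n-\hat z^{-n}),\qquad
\log g=\tfrac12\sum_{n\ge1}(d_n\hat z^n-\bar d_n\hat z^{-n}).
$$
Then $\oW$ has the form (\ref{form}), and
\begin{equation}\label{refl}
f^*=f,\qquad f(z)f(Z/z)=1,\qquad g(z)g^*(Z/z)=1 .
\end{equation}

The operators $(\partial_x\mp\partial_y)\partial_x\partial_y$ separate the contributions of $f$ and $g$ to $\log W$. So (A1), (\ref{cauchy}) and (\ref{refl}) show that $f$ and $g$ continue to a neighbourhood of the closed annulus $Z\le|z|\le1$. There $f$ has a simple pole at $1$, a simple zero at $Z$, and no other zeros or poles. We call this pole and this zero \emph{trivial}. For the interval $g=f$. For the circle $g$ has no zeros or poles there. Now (\ref{dens}) gives the measure in (\ref{form}).

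For $s_1s_2s_3t_1t_2t_3=Z$ put
$$
G(s,z)=f(s/z)\,g(sz),\qquad \widetilde G(t,z)=f(tz)\,g^*(t/z),
$$
$$
\Phi(z)=\frac{\prod_{j=1}^3G(s_j,z)\,\widetilde G(t_j,z)}{g(z^2)\,g^*(z^{-2})}\,,\qquad
\Pi=\prod_{j,l}f(s_jt_l)\prod_{j<l}g(s_js_l)\,g^*(t_jt_l).
$$
Let $J$ be the integral of $\Phi\,dz/(2\pi iz)$ over the unit circle. Let $I$ be the continuation of $J$ from the region $|s_j|,|t_j|<1$. Put $\kappa=c_0$ for the circle and $\kappa=2c_0$ for the interval.

When $s_1$ leaves the unit disc, the pole $z=s_1$ crosses the contour. For the interval so does $z=1/s_1$, with an equal contribution. Thus $I-J$ acquires the term $\kappa T(s_1)$, and similarly the term $\kappa\widetilde T(t_1)$ when $t_1$ leaves the disc. Here
\begin{align*}
T(s_1)&=g(Zs_1^2)\prod_{j\ne1}G(s_j,s_1)\prod_l\widetilde G(t_l,s_1),\\
\widetilde T(t_1)&=g^*(Zt_1^2)\prod_jG(s_j,1/t_1)\prod_{l\ne1}\widetilde G(t_l,1/t_1).
\end{align*}
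The relations (\ref{refl}) alone imply
\begin{equation}\label{pinch}
T(s_1)/\Pi=1\quad\text{at}\quad s_1t_2=1 .
\end{equation}
Indeed, after the obvious cancellations there remain the pairs $g(Zs_1^2)g^*(s_1^{-2})$, $f(s_2t_1)f(s_3t_3)$, $f(s_2t_3)f(s_3t_1)$ and $g(s_2s_3)g^*(t_1t_3)$, each equal to $1$.

Take $s_j=\bar t_j=e^{-u_j+ix_j}$. Then (\ref{str}) says that $I/\Pi$ is independent of the $x_j$. By analytic continuation it depends only on the products $s_jt_j$. For any values of these products we can go to $s_1t_2=1$, where $\Pi$ has a pole, $J$ is regular, and (\ref{pinch}) applies. Hence (\ref{str}) is equivalent to
\begin{equation}\label{beta}
I=\kappa\,\Pi .
\end{equation}

\section{Basic residue relations}

Put $\nu(z)=-\log|z|$, so that the six values $\nu(s_j),\nu(t_j)$ add up to $2\eta$. Let $\beta\in(0,\infty]$ be the largest number such that $f$ and $g$ continue to the annulus
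$$
\mathcal A=\{-\beta<\nu(z)<2\eta+\beta\}
$$
with no zeros or poles except the trivial ones. While the six parameters stay in $\mathcal A$, formula (\ref{beta}) reads
\begin{equation}\label{res}
\kappa^{-1}J+\sum_{|s_j|>1}T(s_j)+\sum_{|t_l|>1}\widetilde T(t_l)=\Pi .
\end{equation}
It remains valid along any path on which the arguments of $f$ and $g$ stay in a domain where these functions are meromorphic.

\subsection{Analytic continuation}

\begin{lemma}\label{cont}
If $\beta<\infty$, then $f$ and $g$ are meromorphic in a larger annulus, and one of them has a pole on the circle $\nu=-\beta$.
\end{lemma}

\begin{proof}
Let $\nu(s_1)=-d$, where $0<d<\min(\beta,\eta+\beta/2)$. Give $s_3,t_1,t_2,t_3$ small positive values of $\nu$. Then $\nu(s_2)$ is just below $2\eta+d$, and (\ref{res}) becomes
\begin{equation}\label{one}
T(s_1)=\Pi-J/\kappa .
\end{equation}
All the arguments of $f$ and $g$ in this identity lie in $\mathcal A$, with one exception. This is the factor $f(s_2/s_1)$ of $T(s_1)$, for which $\nu(s_2/s_1)$ is just below $2\eta+2d$.

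For a given value of $s_2/s_1$ we can choose the remaining phases so that the other factors are finite and non-zero. Solving (\ref{one}) for $f(s_2/s_1)$ therefore continues $f$ holomorphically to $0<\nu<2\eta+2d$. Exchanging the roles of $s_2$ and $t_1$ does the same for $g^*$.

Take $d>\beta/2$. By (\ref{refl}), $f$ and $g$ are meromorphic and have no zeros near the circle $\nu=-\beta$. If they had no poles on it, $\beta$ would not be maximal.
\end{proof}

\begin{lemma}\label{growth}
If $X$ is a circle and $\beta=\infty$, then $f=(1-Z/z)/(1-z)$ and $g=1$.
\end{lemma}

\begin{proof}
Write $f=e^\varphi(1-Z/z)/(1-z)$ and $g=e^\psi$. The functions $\varphi,\psi$ are holomorphic on $\C^*$ and have zero constant terms. Let $N(d)$ be the maximum of $|\varphi|+|\psi|$ on $|\nu-\eta|\le d$.

Use (\ref{one}) with $d$ large and the four small values of $\nu$ fixed. Since $\mathrm{Re}\,\psi$ has mean zero on circles, we can choose the phase of $s_1$ so that $|g(Zs_1^2)|\ge1$. Every other argument except $s_2/s_1$ has $|\nu-\eta|\le d+C$. Hence
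$$
\mathrm{Re}\,\varphi\le C\,(N(d+C)+d)
$$
on a whole circle $\nu=2d+\mathrm{const}$. In the same way this bound holds for $\mathrm{Re}\,\psi$.

An upper bound for a real function of mean zero bounds its Fourier coefficients. By (\ref{refl}) these control all the Laurent coefficients of $\varphi$ and $\psi$. We obtain $N(3d/2)\le C'(N(d+C)+d)$, so $N$ grows at most polynomially. A non-zero Laurent coefficient would make it grow exponentially.
\end{proof}

\begin{lemma}\label{bound}
If $X$ is an interval, then $\beta\le\eta$. If $X$ is a circle, $\beta<\infty$, and $f$ has no pole on $\nu=-\beta$, then $\beta<2\eta$.
\end{lemma}

\begin{proof}
Suppose not. Let $1/p$ be a pole of $g$, with $p=1$ in the first case and $\nu(p)=\beta$ in the second. Move $s_1$ to a point with $Zs_1^2=1/p$, keeping the other five values of $\nu$ equal. At this point $\nu(s_1)=-d$, where $d=\eta+\nu(p)/2\le\beta$.

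The integral $J$ stays holomorphic. The equality $d=\beta$ can occur only in the second case. There we shrink the contour slightly, which keeps the poles of $g(s_1z)$ outside and meets no pole of $f(s_1/z)$.

All the arguments in $\Pi$ and $T(s_1)$ other than $Zs_1^2$ lie in $\mathcal A$. For generic parameters $g(Zs_1^2)$ therefore gives $T(s_1)$ a pole which $J$ and $\Pi$ do not have. This contradicts (\ref{one}).
\end{proof}

\subsection{The three-term relation}

We say that a pair of functions $(r,\rho)$ has \emph{rank two} if locally
$$
r(xy)\,\rho(x/y)=a_1(x)b_1(y)+a_2(x)b_2(y).
$$

\begin{lemma}\label{three}
Let $\nu(p)=\beta<\infty$.
\begin{itemize}
\item[\rm(a)] If $1/p$ is a pole of $f$, then the pair $r(z)=f(z)/f(z/p)$, $\rho(z)=g(z)/g(z/p)$ has rank two.
\item[\rm(b)] If $1/p$ is a pole of $g$, then the pair $r(z)=\rho(z)=g^*(z)/f(z/p)$ has rank two.
\end{itemize}
\end{lemma}

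\begin{proof}
(a) Take $\nu(s_1)$ and $\nu(t_1)$ near $-\beta/2$, and the other four values near $(2\eta+\beta)/4$. Then $J$ is holomorphic, and all the arguments in (\ref{res}) except $s_1t_1$ lie in $\mathcal A$. The terms $T(s_1)$, $\widetilde T(t_1)$ and $\Pi$ share the factor $f(s_1t_1)$. Divide by it and put $s_1t_1=1/p$. The term with $J$ disappears.

Now set $(s_2,t_2)=(aw,a/w)$ and $(s_3,t_3)=(a'w',a'/w')$, where $(aa')^2=Zp$. Each of $T(s_1)$ and $\widetilde T(t_1)$ is a function of $w$ times a function of $w'$. The same is true of $\Pi$, apart from the factor
$$
f(s_2t_3)\,f(s_3t_2)\,g(s_2s_3)\,g^*(t_2t_3)=r(aa'w/w')\,\rho(aa'ww').
$$

(b) Argue in the same way with $T(s_1)$ and $T(s_2)$ at $s_1s_2=1/p$. Set $(s_3,t_3)=(aw,a/w)$ and $(t_1,t_2)=(a'w',a'/w')$. The factor of $\Pi$ that does not split is
$$
f(s_3t_1)\,g^*(t_2t_3)\,f(s_3t_2)\,g^*(t_1t_3)=r(t_2t_3)\,r(t_1t_3). \qedhere
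$$
\end{proof}

The solutions of the rank-two equation are known \cite{RR,Bo}. We need the following version, which is proved in the Appendix.

\begin{lemma}\label{rank}
Let $r,\rho\not\equiv0$ be meromorphic on an annulus and form a pair of rank two. Then both extend holomorphically to $\C^*$. Suppose that $r$ has a zero. Then its zeros are simple, form a coset of a discrete subgroup $\Lambda\subset\C^*$, and determine $r$ up to a monomial. The same is true of $\rho$, with the same $\Lambda$, except that $\rho$ may be a monomial when $\Lambda$ is finite.
\end{lemma}

\section{The classification}

By Lemmas~\ref{three} and \ref{rank}, if $\beta<\infty$ then $f$ and $g$ obey difference equations which continue them meromorphically to $\C^*$.

We identify them by the following remark. Let $h$ be the quotient of $f$ or $g$ by the corresponding function of the list. It is holomorphic and zero-free on $Z\le|z|\le1$. By (\ref{logG}), $\log h$ is single-valued there and has mean zero. \emph{If $h(pz)/h(z)$ is a monomial for some $p$ with $Z\le|p|<1$, then $h=1$.} Indeed, $h$ is then holomorphic and zero-free on $\C^*$, so the monomial is constant. The Laurent series of $h$ therefore has a single term.

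\subsection{The interval}

By Lemmas~\ref{cont} and \ref{bound}, $f$ has a pole $1/p$ with $\nu(p)=\beta\le\eta$. In the annulus $0<\nu<2\eta+\beta$ the function $r(z)=f(z)/f(z/p)$ vanishes exactly at $p$ and $Z$. Hence $\Lambda=q^\Z$ with $q=Z/p$, and $r$ is a monomial times $\theta(z/p;q)$.

It follows that $f=\Gamma(z;p,q)$. Since $f=f^*$, the first term of (\ref{logG}) shows that $p+q$ is real. This is family I.

\subsection{The circle: a pole of $f$ comes first}

Suppose that $f$ has a pole $1/p$ with $\nu(p)=\beta$, and take $r,\rho$ from Lemma~\ref{three}(a). In the annulus $0<\nu<2\eta+\beta$ the function $r$ vanishes exactly at $p$ and $Z$, and $p\neq Z$ because its zeros are simple. The function $\rho$ has no zeros in this annulus.

By Lemma~\ref{rank}, $\nu$ therefore takes no value in $(0,2\eta+\beta)$ on $\Lambda$. Since $Z/p\in\Lambda$, we get $|p|=Z$. The elements of $\Lambda$ of modulus one are then $1$ and $Z/p$. So $p=-Z$, and either $\Lambda=\{\pm1\}$ or $\Lambda=\{z:z^2\in P^\Z\}$ with $0<|P|<1$.

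By (\ref{refl}), $\rho^*(z)=\rho(-Z^2/z)$. In the variable $y=z^2/Z^2$, the zero set of $\rho$ is thus invariant under $y\mapsto1/\bar y$. It does not meet $|y|=1$.

If $\Lambda=\{\pm1\}$, it follows that $\rho$ is a monomial, and we put $k=0$. Otherwise choose a zero $y_0$ with $|P|<|y_0|<1$. Then $|y_0|^2\in P^\Z$, which forces $P=|y_0|^2$. A rotation of the spins rotates the argument of $g$, so we may take $y_0=k>0$.

In both cases, up to monomials,
$$
r=\theta(z^2/Z^2;k^2),\qquad \rho=\theta(kz^2/Z^2;k^2).
$$
The functions of family III obey the same difference equations, so $(f,g)$ belongs to this family.

\subsection{The circle: a pole of $g$ comes first}

Suppose that $\beta<\infty$ and that $f$ has no pole on $\nu=-\beta$. Then $g$ has a pole $1/p$ on this circle, and after a rotation $p>0$. By Lemma~\ref{bound}, $\beta<2\eta$.

By Lemmas~\ref{three}(b) and \ref{rank}, the function $\vartheta(z)=g^*(pz)/f(z)$ is holomorphic on $\C^*$. Its only zero in $-\beta<\nu<2\eta$ is $z=1$. So its zero set is a group $\Lambda$, which is either trivial or equal to $\lambda^\Z$ with $|\lambda|\le Z$. With (\ref{refl}) we have
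\begin{equation}\label{step}
g^*(pz)=\vartheta(z)\,f(z),\qquad f(pz)=\vartheta\big(Z/(pz)\big)\,g(z).
\end{equation}
These equations and their conjugates give
\begin{equation}\label{two}
\frac{f(p^2z)}{f(z)}=\vartheta\Big(\frac Z{p^2z}\Big)\,\vartheta^*(z),\qquad
\frac{g^*(p^2z)}{g^*(z)}=\vartheta(pz)\,\vartheta^*\Big(\frac Z{pz}\Big).
\end{equation}

The data $(Z,p,\Lambda)$ determine $f$ and $g$. Indeed, by (\ref{step}) the quotients of two pairs with the same data are zero-free on $\C^*$, and then the argument of the remark above applies. The list provides the following data:
\begin{itemize}
\item family III has $g(\sqrt k\,z)/f(z)=\theta(z;-Z)$, which gives $\lambda=-Z$ with any $p$;
\item family II has $g(pz)/f(z)=\theta(z;q^2)$, which gives $\lambda=(Z/p)^2$ in the real regime and, after a rotation, $|\lambda|=p^2=Z$ in the complex regime.
\end{itemize}
We show that nothing else occurs.

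\paragraph{The case $|\lambda|=Z$, $\lambda\notin\mathbb R$.}
The first product in (\ref{two}) equals its conjugate $\vartheta^*(Z/(p^2z))\,\vartheta(z)$, so it vanishes at $z=\lambda$. Since $\vartheta^*(\lambda)\ne0$, we get $Z/p^2\in\Lambda$. But $|\nu(Z/p^2)|<2\eta$, and hence $p^2=Z$.

\medskip
Apart from $\lambda=-Z$, two cases remain. In both of them the second equation of (\ref{step}) shows that $1/p$ is the only pole of $g$ on $\nu=-\beta$. It is double if $\lambda=Z$ and simple otherwise. By the first equation, $f$ has a pole at $p^{-2}$. Its order equals the order of the pole of $g$, unless $p^2\in\Lambda$.

Move $\nu(s_1)$ and $\nu(t_1)$ to $-\beta$, keeping the other four values equal. Then (\ref{res}) reads
\begin{equation}\label{second}
\Pi-T(s_1)-\widetilde T(t_1)=J/\kappa .
\end{equation}
The left side is $f(s_1t_1)$ times a function that is generically finite on $s_1t_1=p^{-2}$. On this hypersurface the contour of $J$ is pinched at $z=pt_1$, between the poles of $g(s_1z)$ and $g^*(t_1/z)$. The leading coefficient of the resulting pole of $J$ is a non-zero function of $t_1$ times $K(pt_1)$, where
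$$
K(z)=\prod_{j=2,3}G(s_j,z)\,\widetilde G(t_j,z).
$$

\paragraph{The case $\lambda=Z$.}
Two double poles pinch the contour, so $J$ has a pole of order three. By (\ref{second}) the pole of $f$ at $p^{-2}$ has order at least three. Hence $p^2\in\Lambda$, and $\beta<2\eta$ gives $p^2=Z$.

\paragraph{The case $|\lambda|<Z$ or $\Lambda=\{1\}$.}
Now the pole of $J$ is simple. Divide (\ref{second}) by $f(s_1t_1)$ and put $s_1t_1=p^{-2}$. We obtain an identity between explicit meromorphic functions. Its right side is a multiple of $K(pt_1)$, and its term $\widetilde T(t_1)$ is a multiple of $K(1/t_1)$.

Put also $s_2=Zp\,t_1$. Then $K(pt_1)$ contains the factor $f(Z)=0$, and $K(1/t_1)$ contains the factor $g(Zp)=0$. No other factor becomes identically zero or infinite. Hence $T(s_1)/\Pi=1$ for
$$
s_1=\frac1{p^2t_1}\,,\qquad s_2=Zp\,t_1,\qquad s_3=\frac p{t_1t_2t_3}\,,
$$
where $t_1,t_2,t_3$ are free.

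Compare the factors that depend on $y=t_1t_2$ alone. We find that $g^*(p^2y)/g^*(y)$ and $f(Zpy)\,f(p/y)=f(Zpy)/f(Zy/p)$ have the same divisor. By (\ref{two}) these functions are
$$
\vartheta(py)\,\vartheta^*\big(Z/(py)\big)\qquad\text{and}\qquad\vartheta\big(1/(py)\big)\,\vartheta^*(Zy/p).
$$
The first factors have the same zeros, so the second factors do too. This means that $(Z/p)^2\in\Lambda$. Since $0<\nu((Z/p)^2)<4\eta$, the group $\Lambda$ is non-trivial and $\lambda=(Z/p)^2$.

\medskip
Thus $(f,g)$ belongs to family II or III. The only case left is the circle with $\beta=\infty$. There $f$ and $g$ are given by Lemma~\ref{growth}, and formula (\ref{gold}) below forces $Z^2+Z=1$. This proves the first part of Theorem~\ref{main}.

\section{The beta integrals}

Conditions (A1)--(A4) for the weights of the list follow from the product formulae. It remains to prove (\ref{beta}) for $|s_j|,|t_j|<1$.

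For family I this is the elliptic beta integral \cite{Sp1}, namely $I=2\Pi/((p;p)(q;q))$. For family II it is the identity $I=\Pi/((p^2;p^2)(q^2;q^2))$. This is the rarefied elliptic beta integral \cite{Sp2} with $r=2$, $\epsilon=1$ and discrete parameters $(0,0,0,-1,-1,-1)$, in which the sum consists of two equal terms.

\subsection{The elliptic solution III}

We use a difference equation in the parameters, in the manner of \cite{Sp3}. By continuity we may assume that $k>0$ and that $\log k/\log Z$ is irrational. Put $p=-Z$ and
$$
A(z)=\frac{f(pz)}{f(z)}=\frac{\theta(z^2;k^2)}z\,,\qquad B(z)=\frac{g(pz)}{g(z)}=\theta(kz^2;k^2).
$$
Then $A(1/z)=-A(z)$ and $B(1/z)=B(z)$, and both functions are multiplied by $-1/(kz^2)$ under $z\to kz$. The measure factor $1/(g(z^2)g(z^{-2}))=B(z^2)$ has no poles. For generic parameters $I$ is therefore an integral over a contour that separates the poles of the factors $f(s_j/z)$, $g(t_j/z)$ from those of $f(t_jz)$, $g(s_jz)$.

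Take parameters with $\prod s_jt_j=-1$, and let $\Phi$ and $\Pi$ be the corresponding products. Let $I_j$ and $\Pi_j$ be the two sides of (\ref{beta}), without $\kappa$, after the replacement $s_j\to ps_j$. Then
$$
I_j=\oint\Phi(z)\,Y(s_j,z)\,\frac{dz}{2\pi iz}\,,\qquad Y(s,z)=A(s/z)\,B(sz).
$$
The function $\Psi(z)=\prod_jf(ps_j/z)\,g(s_jz)\,f(t_jz)\,g(pt_j/z)$ obeys $\Psi(pz)-\Psi(z)=\Phi(z)Q(z)$, where
$$
Q(z)=\frac{\prod_jB(s_jz)A(t_jz)-\prod_jA(s_j/z)B(t_j/z)}{B(z^2)}\,.
$$
The contour and its image under $z\to pz$ both separate the two groups of poles of $\Psi$. Hence $\oint\Phi\,Q\,dz/z=0$.

The function $Q$ is odd, and $Q(kz)=k^{-2}z^{-4}Q(z)$. It is holomorphic on $\C^*$. To see this it suffices to check the points $z^4=k^{\mp1}$. At $z^4=1/k$ we have
$$
B(sz)=(s/z)A(s/z),\qquad A(tz)=-tz\,B(t/z),
$$
so the numerator of $Q$ vanishes because $\prod s_jt_j=-1$. The points $z^4=k$ follow by the symmetry $z\to1/z$, $s\leftrightarrow t$.

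The odd holomorphic functions with this multiplier form a two-dimensional space, which contains $Y(s,\cdot)$. Since $Y(s,z)=-Y(z,s)$, interpolation at $z=s_1,s_2$ gives
$$
Y(s_2,s_1)\,Q(z)=Q(s_1)\,Y(s_2,z)-Q(s_2)\,Y(s_1,z).
$$
Moreover,
$$
Q(s_j)=\prod_{l\ne j}B(s_js_l)\prod_lA(s_jt_l)=\Pi_j/\Pi .
$$
Integrating against $\Phi$ we obtain $I_1/\Pi_1=I_2/\Pi_2$.

Return to $\prod s_jt_j=Z$ and replace $(s_1,s_2)$ by $(xs_1,s_2/x)$, with generic parameters. We have shown that $I/\Pi$ is invariant under $x\to px$. Its poles can come only from pinches of the contour or from zeros of $\Pi$. From the product formulae, modulo $p^\Z$ these are located as follows, where $n\ge1$:
$$
\begin{array}{c|c|c}
\text{variable}&\text{pinches}&\text{zeros of }\Pi\\ \hline
s_jt_l&1,\ \pm k^{-n}&-1,\ \pm k^n\\
s_js_l\ \ (j\ne l)&\pm k^{1/2-n}&\pm k^{n-1/2}\\
s_j^2&\pm k^{1/2-n}&\text{none}
\end{array}
$$
The two columns are disjoint. In each class the pinches, or the zeros, occupy only a one-sided part of the progression $p^\Z$. So every orbit $xp^\Z$ contains a regular point of $I/\Pi$.

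Hence $I/\Pi$ is an elliptic function of $x$ without poles, and it is constant. Its value at $xs_1t_2=1$ is $\kappa$, by (\ref{pinch}).

\subsection{The rational solution IV}

Let $f=(1-Z/z)/(1-z)$ and $g=1$, with any $0<Z<1$. Then $\kappa=1-Z$, and we claim that
\begin{equation}\label{gold}
I-\kappa\,\Pi=Z\,(Z^2+Z-1).
\end{equation}
The residues at $z=0$ and $z=s_j$ give $I=Z^2+\kappa\sum_jT(s_j)$. So the left side of (\ref{gold}) is a rational function of the parameters. It has no poles at $s_j=s_l$, by the integral representation. It has none at $s_jt_l=1$, by (\ref{pinch}). It is therefore a Laurent polynomial.

The function $F(z)=zf(z)$ has $F(0)=-Z$ and $F(\infty)=-1$, and
$$
T(s_j)=Z^{-1}\prod_{l\ne j}F(s_l/s_j)\prod_lF(s_jt_l),\qquad \Pi=Z^{-3}\prod_{j,l}F(s_jt_l).
$$
Thus the Laurent polynomial stays bounded when the parameters go to infinity in any generic direction, and so it is constant.

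To evaluate it, take $s=(\varepsilon^3,1,\varepsilon^{-3})$, $t=(\varepsilon^{-1},\varepsilon^{-1},Z\varepsilon^2)$ and let $\varepsilon\to0$. Then $\sum_jT(s_j)\to-Z^2-2Z$ and $\Pi\to-Z$, which gives (\ref{gold}). The proof of Theorem~\ref{main} is complete.

\section{The $\mathrm R$-operator and its reductions}

Take a solution of type II, III or IV. Let $\mathrm M_u$ be the operator on $L^2(X,\mu)$ with the kernel $\oW_u(x,y)/(c_0f(e^{-2u}))$. Together with the density of $\mu$, this kernel is the Poisson kernel of radius $e^{-u}$ times a function that is analytic for $0\le\mathrm{Re}\,u<\eta$. At $u=0$, $x=y$ this function equals $1$.

Expanding it in a Fourier series, we see that $\mathrm M_u$ is bounded, holomorphic in $u$, and strongly continuous up to $\mathrm{Re}\,u=0$. Also $\mathrm M_0=1$ and $\mathrm M_u^\dagger=\mathrm M_{\bar u}$.

Let $\mathrm M^{(1)},\mathrm M^{(2)}$ act on the spins $x_1,x_2$, and let $\mathrm W_u$ be multiplication by $W_u(x_1,x_2)$. Relation (\ref{str}) becomes the Coxeter relation
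\begin{equation}\label{cox}
\mathrm M^{(j)}_u\,\mathrm W_{u+v}\,\mathrm M^{(j)}_v=\mathrm W_v\,\mathrm M^{(j)}_{u+v}\,\mathrm W_u ,
\end{equation}
and it extends to imaginary $u,v$. There $|W_u|=1$ by (\ref{refl}). Putting $v=-u$ in (\ref{cox}) shows that $\mathrm M_u$ is unitary as well.

The construction of \cite{CD,DS} now applies. For $a=(a_1,a_2)$ and $b=(b_1,b_2)$ in $\mathbb R^2$ put
$$
\mathrm R_{12}(a|b)=\mathrm W_{i(a_1-b_2)}\,\mathrm M^{(1)}_{i(a_1-b_1)}\,\mathrm M^{(2)}_{i(a_2-b_2)}\,\mathrm W_{i(a_2-b_1)} .
$$
This operator is unitary, and it solves the Yang-Baxter equation
$$
\mathrm R_{12}(b|c)\,\mathrm R_{23}(a|c)\,\mathrm R_{12}(a|b)=\mathrm R_{23}(a|b)\,\mathrm R_{12}(a|c)\,\mathrm R_{23}(b|c).
$$
Indeed, the two sides correspond to reduced words for the same permutation of six parameters. Such words are connected by (\ref{cox}) and by the commutativity of non-adjacent generators.

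Finally, consider weights that depend only on $x-y$, so that $g=1$. By Theorem~\ref{main} there are exactly two possibilities on the circle. The first is the reduction $k=0$ of family III, $f=(Z/z;-Z)/(z;-Z)$, which is the solution of \cite{Se}. The second is solution IV. For the latter,
$$
\mathrm M_u\,e^{inx}=e^{-u|n|}e^{inx}\quad(n\ne0),\qquad
\mathrm M_u\,1=\frac{1-Ze^{-2u}}{e^{-2u}-Z}\,,
$$
so $\mathrm M_u$ is a rank-one perturbation of the Poisson semigroup.

\appendix
\section{The rank-two equation}

We prove Lemma~\ref{rank}. Pass to logarithmic variables, centred at points where $r$ and $\rho$ are regular and non-zero, and put $\phi(x,y)=r(x+y)\rho(x-y)$. Since $\phi$ has rank at most two,
$$
\phi(x,y)=\sum_{i,j=1}^2c_{ij}\,\phi(x,y_j)\,\phi(x_i,y),
$$
where the $x_i,y_j$ can be taken arbitrarily small. Putting $y=\pm x$ expresses $r(2x)$ and $\rho(2x)$ as quartic polynomials in values of $r$ and $\rho$ near $\pm x$. So both functions are entire and of finite order. By Hadamard's theorem and periodicity, each of them is determined by its zeros up to a monomial.

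Let $\mathcal V$ be the span of the functions $\phi(\cdot,y)$, and let $r(a)=0$. The zero $x=a-y$ of $\phi(\cdot,y)$ moves with $y$, so $\dim\mathcal V=2$. This zero is simple, for otherwise the Wronskian of a basis of $\mathcal V$ would vanish identically.

Suppose that also $r(a+\omega)=0$. Then $\phi(\cdot,y)$ and $\phi(\cdot,y+\omega)$ both vanish at $a-y$. For generic $y$ this point is not a common zero of $\mathcal V$, so the two functions are proportional. Hence
$$
\frac{r(x+y+\omega)}{r(x+y)}\cdot\frac{\rho(x-y-\omega)}{\rho(x-y)}
$$
does not depend on $x$. It follows that $r(x+\omega)/r(x)$ and $\rho(x+\omega)/\rho(x)$ are exponentials with the same exponent.

Thus the zeros of $r$ form a coset of a group, and the zero set of $\rho$ is invariant under this group. If $\rho$ has zeros, the same argument with the roles exchanged shows that they form a single coset of the same group. If the group is a lattice, that is, if $\Lambda\subset\C^*$ is infinite, then $r$ and $\rho$ have equally many zeros in a period parallelogram. So in that case $\rho$ does have zeros.

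\end{document}
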